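\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prof}{\mathbf{P}}
\newcommand{\Boxes}{\mathcal{Q}}

\title{The number of voters needed for a sparse majority relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When voters submit rankings, any pattern of head-to-head wins, losses, and ties can arise from majority voting, provided there are enough voters. The classical lower bound on how many are enough, due to Stearns, compares the number of profiles with the number of patterns. In this paper, we determine the worst-case number of voters asymptotically for \emph{sparse} patterns, in which each of $n$ candidates wins or loses at most $\Delta$ contests and ties the rest, and for tournaments that depart from a linear order in at most $\Delta$ contests per candidate. We prove that if $\Delta\to\infty$ and $\Delta=n^{o(1)}$, then $(1+o(1))\Delta$ voters are necessary and sufficient. This is twice the counting bound. The key step shows that under any rule that decides every pair by the same function of the voters' comparisons, a sparse outcome retains at most about half of the information in the profile. It follows that the largest Boolean dimension of a partial order of maximum degree $\Delta$ is also $(1+o(1))\Delta$, and that the Boolean dimension of the first and $d$-th levels of a large Boolean lattice is exactly $2d$.
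\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

Suppose we are told the result of every head-to-head contest in an election with ranked ballots, but not the ballots themselves. Could these results have come from majority voting? \citet{McGarvey} showed that they always could. How many voters would it have taken? \citet{Stearns} and \citet{EM} showed that with $n$ candidates, the worst case takes on the order of $n/\log n$ voters. That worst case is a completely disordered pattern of wins and losses. Here we consider patterns that are close to orderly: almost every contest is tied, or almost every contest agrees with a single ranking.

To make the question precise, fix a finite set $X$ of \emph{candidates}. A \emph{profile} with $k\geq1$ voters is a tuple $\Prof=(\succ_1,\dots,\succ_k)$ of strict linear orders on $X$. By a \emph{relation} we mean an asymmetric binary relation on $X$, whose pairs we call \emph{arcs}. A \emph{tournament} is a relation with an arc between any two distinct candidates. We write $\log$ for the logarithm to base $2$.

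\begin{definition}\label{Dim}
A profile \emph{induces} a relation $D$ if for all $x,y\in X$, we have $(x,y)\in D$ exactly when more voters rank $x$ above $y$ than rank $y$ above $x$. The \emph{majority dimension} of $D$ is the least number of voters in a profile that induces $D$.
\end{definition}

\noindent The terminology is that of \citealt{Bachmeier}. Majority dimension is also called the \emph{McGarvey number}, and computing it is NP-hard (\citealt{BF}).

\begin{definition}\label{Sparse}
A relation is \emph{$\Delta$-sparse} if each candidate belongs to at most $\Delta$ arcs. A tournament is \emph{$\Delta$-nearly linear} if it is obtained from a linear order by reversing the arcs of a $\Delta$-sparse relation.
\end{definition}

Let $m(n,\Delta)$ be the largest majority dimension of a $\Delta$-sparse relation on $n$ candidates. The standard way to bound it from above is to use voters in pairs who disagree on almost everything. For example, the following two voters agree on $(a,b)$, $(a,c)$, and $(d,e)$ and cancel each other in every other contest:
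\begin{center}
\begin{tabular}{cc}
$1$ & $1$\\ \hline
$a$ & $d$\\
$b$ & $e$\\
$c$ & $a$\\
$d$ & $c$\\
$e$ & $b$
\end{tabular}
\end{center}
In the same way, two voters can supply any set of disjoint arcs, and by Vizing's \citeyearpar{Vizing} theorem, $\Delta+1$ such sets suffice. The standard way to bound $m(n,\Delta)$ from below is Stearns's. There are only $(n!)^k$ profiles with $k$ voters, while for $\Delta=n^{o(1)}$ there are $n^{(1/2+o(1))\Delta n}$ relations to be induced. Together these arguments give
\begin{equation}\label{Old}
(1/2-o(1))\,\Delta\;\leq\; m(n,\Delta)\;\leq\; 2\Delta+2 .
\end{equation}

In this paper, we close the gap in (\ref{Old}) asymptotically.\footnote{We do not know of a place where the sparse case of the problem of Stearns, Erd\H{o}s, and Moser is singled out. The bounds in (\ref{Old}) are the ones that the standard arguments yield.} Our main result (Theorems \ref{Upper} and~\ref{Lower}) is that for an absolute constant $C$ and all $n\geq16$ and $\Delta\geq2$,
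\begin{equation}\label{New}
\Delta\left(1-C\,\frac{\log(\Delta\log n)}{\log n}\right)\;\leq\; m(n,\Delta)\;\leq\;\Delta+C\log\Delta .
\end{equation}
The same bounds hold for $\Delta$-sparse partial orders and for $\Delta$-nearly linear tournaments. Thus, the answer is $(1+o(1))\Delta$ whenever $\Delta\to\infty$ and $\Delta=n^{o(1)}$. For fixed $\Delta$ and large $n$, it lies between $\Delta$ and $\Delta+C\log\Delta$.

The upper bound in (\ref{New}) is an adaptation of known arguments about star arboricity. The main contribution is the lower bound. Voters who come in opposed pairs look wasteful, since the second voter of a pair mostly undoes the first, and one might hope that a cleverer profile would do with half as many. The lower bound shows that this factor of two cannot be recovered. The closest earlier improvement of Stearns's argument that we know is due to \citet{CH}, who show that for tournaments with prescribed scores, one of the voters can be left out of the count. For sparse relations, we show that in effect half of them can.

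Nothing in the lower bound depends on the use of majorities. Given a profile $\Prof$ and distinct $x,y\in X$, let $s_\Prof(x,y)\in\{0,1\}^k$ be the vector whose $i$-th entry is $1$ if $x\succ_i y$ and $0$ otherwise.

\begin{definition}\label{Rule}
A \emph{rule} for $k$ voters is a function $\varphi:\{0,1\}^k\to\{0,1\}$. Its \emph{outcome} on $\Prof$ is
\[\varphi(\Prof)=\{(x,y)\in X^2\mid x\neq y\text{ and }\varphi(s_\Prof(x,y))=1\}.\]
The \emph{Boolean dimension} of a relation $D$ is the least $k$ such that $D=\varphi(\Prof)$ for some rule $\varphi$ and some profile $\Prof$ with $k$ voters.
\end{definition}

\noindent Majority, supermajority, weighted majority, and unanimity are all rules in this sense. In particular, Boolean dimension is at most majority dimension. For partial orders, Boolean dimension is the notion studied by \citet{NP} (see also \citealt{Barrera}). The lower bound in (\ref{New}) holds with any fixed sequence of rules in place of majority, and for $\Delta\leq\frac12\log n$ it holds even if the rule may be chosen to fit the relation. Hence the largest Boolean dimension of a $\Delta$-sparse partial order is $(1+o(1))\Delta$. By contrast, with the unanimity rule one obtains the usual dimension of a partial order, which can be of order $\Delta\log\Delta$ (\citealt{EKT}).

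The reason for the factor of two is geometric. View a candidate $a$ as a point in $\mathbb{R}^k$ whose coordinates are the ranks that the voters give to $a$. The points that would beat a given candidate form a union of orthants. If $a$ beats few candidates, then $a$ lies in few of these unions, and the region of such points can be covered by about $n^{k/2}$ boxes, although there are about $n^k$ possible rank vectors. The exponent $k/2$ is familiar from computational geometry for unions of orthants in fixed dimension (\citealt{Boissonnat}, \citealt{Kaplan}). We need two further things. First, the other factors in the bound must be small when $k$ grows with $n$, so we give a direct proof in which they are $(k\log n)^{O(k)}$. Second, replacing a winner by a box seems to require knowing the exact ranks of the losers, which would cancel much of the saving. We avoid this by rounding the winners against a small sample of the losers and then rounding the losers against the \emph{boxes} of the winners.

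The paper proceeds as follows. In Section~\ref{UpperSec}, we construct profiles for sparse relations. In Section~\ref{CountSec}, we count the sparse outcomes of a fixed rule. In Section~\ref{LowerSec}, we derive the lower bounds, including an exact value for containment orders. Section~\ref{Conclusion} describes what remains open. The results are collected in Table~\ref{Summary}.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{llll}
\textbf{result} & \textbf{relations} & \textbf{range} & \textbf{worst case}\\ \hline
Theorems \ref{Upper}, \ref{Lower}.\ref{Lower1} & sparse or nearly linear & $\Delta=n^{o(1)}$ & majority dimension $(1+o(1))\Delta$\\
Theorems \ref{Upper}, \ref{Lower}.\ref{Lower2} & sparse or nearly linear & $\Delta\leq\frac12\log n$ & Boolean dimension $(1+o(1))\Delta$\\
Theorem \ref{Levels} & $d$-sets over their elements & $n\geq n_0(d)$ & both dimensions exactly $2d$
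\end{tabular}
\end{center}
\caption{Summary of results. The asymptotics in the first two rows are as $\Delta\to\infty$.}\label{Summary}
\end{table}

\section{Upper bound for sparse relations}\label{UpperSec}

We begin by showing that opposed pairs of voters, used with some care, already achieve the upper bound in (\ref{New}).

\begin{theorem}\label{Upper}
There is a constant $C$ such that for all $\Delta\geq2$, every $\Delta$-sparse relation and every $\Delta$-nearly linear tournament has majority dimension at most $\Delta+C\log\Delta$.
\end{theorem}

\subsection{Star forests}

\begin{definition}
A relation is a \emph{star forest} if each of its weakly connected components has a \emph{center} such that either all arcs of the component leave the center or all of them enter it.
\end{definition}

The following construction is due to \citet{EM}; see also \citealt{Bachmeier}.

\begin{fact}\label{Pair}
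For every star forest $F$, there are two linear orders on $X$ that agree with every arc of $F$ and disagree with each other on every other pair of candidates.
\end{fact}

\begin{proof}
Write the components, including isolated candidates, as $U_j\cup V_j$ for $1\leq j\leq t$, where the arcs of the $j$-th component are the pairs in $U_j\times V_j$. Order each of these sets arbitrarily. The first voter submits $U_1V_1\cdots U_tV_t$. The second submits $U_tV_t\cdots U_1V_1$, with the order inside every $U_j$ and $V_j$ reversed.
\end{proof}

The next lemma follows the probabilistic approach to star arboricity in \citealt{AA}, \citealt{AMR}, and \citealt{Guiduli}. Since our stars must be consistently directed and our orientation is arbitrary, we include a proof.

\begin{lemma}\label{Stars}
The arcs of a $\Delta$-sparse relation, $\Delta\geq2$, can be partitioned into at most $\Delta/2+O(\log\Delta)$ star forests.
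\end{lemma}

\begin{proof}
Let $d=\lceil\Delta/2\rceil$. We may assume that $d$ exceeds any given constant, since otherwise a partition into $\Delta+1$ matchings will do. First assign each arc to one of its ends, its \emph{owner}, so that each candidate owns at most $d$ arcs. To do so, forget the directions, join a new vertex to all vertices of odd degree, follow an Euler tour of each component, and give each edge to the end from which it is traversed.

Let $p=16(\ln d)/d$, and take $q=d+\lceil256\ln d\rceil\leq2d$ colors. Independently for each candidate and each color, make the candidate a \emph{source} in that color with probability $p$, a \emph{sink} with probability $p$, and a \emph{leaf} otherwise. Consider an arc owned by $v$ whose other end is $u$. It \emph{accepts} a color if in that color $v$ is a leaf, and $u$ is a source (if the arc leaves $u$) or a sink (if the arc enters $u$). Let $E_v$ be the event that the arcs owned by $v$ cannot be given distinct colors that they accept.

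The number of colors in which $v$ is not a leaf is binomial with mean at most $64\ln d$. By the Chernoff bound, it is at least $256\ln d$ with probability at most $(e/4)^{256\ln d}\leq d^{-6}$. Otherwise, fix $d$ colors in which $v$ is a leaf. The arcs owned by $v$ have distinct other ends, so they accept these colors independently, each with probability $p$. If $E_v$ occurs, then by Hall's theorem there are $s\geq1$ arcs that accept none of some $d-s+1$ of these colors. With $t=\min\{s,d-s+1\}$, the probability of this for a given $s$ is at most
\[\binom ds\binom d{d-s+1}e^{-ps(d-s+1)}\leq d^{2t}e^{-ptd/2}=d^{-6t}.\]
Each $t\geq1$ arises from at most two values of $s$, so $\Pr(E_v)\leq5d^{-6}$.

The event $E_v$ depends only on the choices made for $v$ and its neighbors. It is therefore independent of all but at most $4d^2$ of the other events. As $e\cdot5d^{-6}(4d^2+1)\leq1$, the Lov\'asz Local Lemma (see \citealt[Ch.~5]{AS}) gives a choice for which no $E_v$ occurs. Color the arcs accordingly. Within one color, every arc joins a leaf to a source or a sink in the appropriate direction, and every leaf belongs to at most one arc. Hence each color is a star forest.
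\end{proof}

\subsection{Proof of upper bound}

\begin{proof}[Proof of Theorem \ref{Upper}]
Given a $\Delta$-sparse relation $D$, apply Fact \ref{Pair} to each star forest from Lemma \ref{Stars}. The resulting $\Delta+O(\log\Delta)$ voters give every arc of $D$ a margin of $2$ and tie all other contests, so they induce $D$. Given a $\Delta$-nearly linear tournament, let $D$ consist of its arcs that disagree with the underlying linear order. Take the voters just constructed for $D$, and add one voter who submits that linear order. Each arc of $D$ now wins by $1$, and the new voter decides every other contest.
\end{proof}

\section{Counting the sparse outcomes of a fixed rule}\label{CountSec}

We now turn to the lower bound. Let $A$ and $B$ be disjoint sets of $N$ candidates each. A \emph{trace} of a rule $\varphi$ is a set of the form $\varphi(\Prof)\cap(A\times B)$, where $\Prof$ is a profile on $A\cup B$. Throughout this section, $N\geq4$ and $\ell=\log N$.

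\begin{theorem}\label{Count}
There is a constant $c$ such that for all $k,\Delta\geq1$ and every rule $\varphi$ for $k$ voters, the logarithm of the number of $\Delta$-sparse traces of $\varphi$ is at most
\[N\bigl(k\ell+c\,(k+\Delta)\log(k\Delta\ell)\bigr).\]
\end{theorem}

\noindent For comparison, the logarithm of the number of profiles on $A\cup B$ is about $2Nk\ell$. Before proving the theorem, we develop the two geometric tools that it needs.

\subsection{Free boxes}

An \emph{orthant} in $\mathbb{R}^k$ is a product of $k$ open half-lines, each of which may point in either direction. A \emph{box} is a product of $k$ nonempty open intervals, possibly unbounded.

\begin{definition}
An \emph{obstacle} is a set $y\subseteq\mathbb{R}^k$ together with one or two real numbers for each coordinate $i$, its \emph{$i$-thresholds}, such that $y$ is a union of orthants whose $i$-th half-lines end at $i$-thresholds of $y$, for all $i$. A family $S$ of obstacles is \emph{admissible} if no two members share an $i$-threshold for any $i$. A point is \emph{generic} for $S$ if for no $i$ is its $i$-th coordinate an $i$-threshold of a member of $S$. A box is \emph{free} if it is disjoint from all members of $S$.
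\end{definition}

\begin{example}
Let $k=2$, and let $S$ consist of $N$ lower-left quadrants. Their thresholds cut the plane into $(N+1)^2$ cells. However, the points outside all of the quadrants lie above a staircase, and $N+1$ free boxes cover the generic ones.
\end{example}

The following lemma says that about half of the exponent is saved in every dimension.

\begin{lemma}\label{Cover}
To every admissible family $S$ of at most $N$ obstacles in $\mathbb{R}^k$ one can assign a set $\Boxes(S)$ of at most
\[K=\bigl(300\,k\,\ell^2\sqrt N\bigr)^k\]
free boxes, all of whose finite endpoints are thresholds, that covers every generic point lying in no member of $S$.
\end{lemma}

\begin{proof}
Let $L=\lceil\log(2N+1)\rceil$, so that $2N<2^L\leq4N$ and $L+1\leq3\ell$. In coordinate $i$, the $i$-thresholds cut $\mathbb{R}$ into at most $2^L$ open intervals, which we call \emph{slots} and number $0,1,\dots$ from left to right. For $0\leq h\leq L$, group the slots according to the integer part of their number divided by $2^h$. The smallest open interval containing a group is an \emph{interval of level $h$}; we regard its level as part of its identity.

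The intervals of level $h$ are disjoint, there are at most $2^{L-h}$ of them, and each contains fewer than $2^h$ thresholds. The only interval of level $L$ is $\mathbb{R}$. Each interval of level $h<L$ has a \emph{parent} of level $h+1$, and each parent has at most two children. If $I$ has level $h$, we write $I^{(g)}$ for its ancestor of level $\max\{g,h\}$. In particular, $I^{(g)}=I$ when $g\leq h$.

Let $\Boxes(S)$ be the set of free products $I_1\times\dots\times I_k$ of such intervals in which no factor can be replaced by its parent without losing freeness. If a generic point lies in no obstacle, then the product of the slots containing it is free, and this product can be enlarged to a member of $\Boxes(S)$. It remains to count these members.

\medskip
\noindent\emph{Signatures.} Fix $I_1\times\dots\times I_k\in\Boxes(S)$, and let $h_i$ be the level of $I_i$. If $h_i<L$, choose an obstacle $y_i$ that meets the box obtained by replacing $I_i$ with its parent. Some orthant of $y_i$ meets this larger box but not the original one. Its $i$-th half-line therefore meets the parent but not $I_i$, so
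\begin{equation}\label{Own}
\text{some $i$-threshold of $y_i$ lies in the parent of $I_i$.}
\end{equation}
Say that an obstacle $y$ is \emph{$(i,g)$-decided} if for every $j\neq i$ with $h_j<g$, no $j$-threshold of $y$ lies in $I_j^{(g)}$. Every obstacle is $(i,0)$-decided. Let $g_i$ be the largest $g\leq L$ such that $y_i$ is $(i,g)$-decided. If $g_i<L$, then by maximality there is an index $j=\pi(i)\neq i$ such that
\begin{equation}\label{Partner}
h_j\leq g_i\quad\text{and}\quad\text{some $j$-threshold of $y_i$ lies in $I_j^{(g_i+1)}$.}
\end{equation}
If $h_i=L$, set $g_i=L$, and whenever $g_i=L$, set $\pi(i)=i$. The \emph{signature} of the box is the list of all triples $(h_i,g_i,\pi(i))$. There are at most $((L+1)^2k)^k$ signatures. We fix one and bound the number of choices needed to recover a box with that signature, in two steps.

\medskip
\noindent\emph{Step 1: recovering $I_i^{(g_i)}$ for all $i$.} Note first that once $y_i$ is known, there are at most four possibilities for $I_i$. Indeed, by (\ref{Own}), we choose a threshold of $y_i$, which determines the parent, and then a child. Likewise, by (\ref{Partner}), there are at most four possibilities for $I_{\pi(i)}^{(g_i)}$.

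Start with all indices unmarked. Go through the indices $i$ with $g_i<L/2$ in nondecreasing order of $g_i$, skipping any that has been marked by its turn. We maintain that when $i$ has its turn, $I_j^{(g_i)}$ is known for every marked $j$. Let $j=\pi(i)$.
\begin{itemize}
\item Suppose $j$ is marked. Then $I_j^{(g_i+1)}$ is known. Choose the threshold in (\ref{Partner}) from the fewer than $2^{g_i+1}$ thresholds in this interval. By admissibility, it identifies $y_i$. Now choose $I_i$, and mark $i$. There are at most $8\cdot2^{L/2}$ possibilities in all.
\item Suppose $j$ is unmarked. Then $j$ has not had a turn, so $g_j\geq g_i$. Choose $y_i$ from $S$, then $I_i$, then $I_j^{(g_i)}$, which determines $I_j^{(g_j)}$. Mark both $i$ and $j$. There are at most $16N\leq(8\cdot2^{L/2})^2$ possibilities in all.
\end{itemize}
Since $g_i$ does not decrease from one turn to the next, the stated property is maintained. At the end, every unmarked index $i$ has $g_i\geq L/2$, and we choose $I_i^{(g_i)}$ directly, in at most $2^{L/2}$ ways. Which case applies at each turn depends only on the signature. Hence Step 1 has at most $(8\cdot2^{L/2})^k$ outcomes.

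\medskip
\noindent\emph{Step 2: recovering $I_i$ for all $i$.} Go through all indices in nonincreasing order of $g_i$. If $g_i\leq h_i$, then $I_i$ is already known. Otherwise $h_i<L$, so $y_i$ is defined. For each $j\neq i$, either $I_j$ has been recovered, or $g_j\leq g_i$ and $I_j^{(g_j)}$ is known. In both cases $I_j^{(g_i)}$ is known. We can therefore tell which obstacles are $(i,g_i)$-decided.

Consider an orthant of such an obstacle. For $j\neq i$, its $j$-th half-line meets $I_j$ if and only if it meets $I_j^{(g_i)}$, because either these two intervals are equal or the endpoint of the half-line lies in neither. Thus, we can compute
\[J=\Bigl\{t\in\mathbb{R}\;\Big|\; I_1\times\dots\times I_{i-1}\times\{t\}\times I_{i+1}\times\dots\times I_k\text{ meets no $(i,g_i)$-decided obstacle}\Bigr\}.\]
The complement of $J$ is a union of open half-lines, so $J$ is a closed interval. It contains $I_i$, since the box is free. It does not contain the parent of $I_i$, since $y_i$ is $(i,g_i)$-decided. Hence the parent contains an endpoint of $J$, which leaves at most two possible parents, and each of them has at most one child inside $J$. So there are at most two possibilities for $I_i$.

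\medskip
Multiplying the three counts, we obtain
\[|\Boxes(S)|\leq\bigl(16\,k\,(L+1)^2\,2^{L/2}\bigr)^k\leq\bigl(288\,k\,\ell^2\sqrt N\bigr)^k.\qedhere\]
\end{proof}

\subsection{Rounding}

Our candidates will lie in a few obstacles rather than in none. We handle this by passing to a random sample of the obstacles, in the manner of \citet{HW}, \citet{CS}, and the shallow cuttings of \citet{Matousek}. It will be important that the boxes are determined by the sample alone.

\begin{lemma}\label{Round}
Let $r\geq1$, let $\mathcal{O}$ be an admissible family of at most $N$ obstacles in $\mathbb{R}^k$, and let $Z$ be a finite set of generic points. Suppose there are at most $r|Z|$ pairs $(z,y)\in Z\times\mathcal{O}$ with $z\in y$. Then there are $S\subseteq\mathcal{O}$ and $Z_0\subseteq Z$ with
\[|S|\leq4N/\ell\quad\text{and}\quad|Z_0|\leq4|Z|/\ell\]
such that every point of $Z\setminus Z_0$ lies in a box of $\Boxes(S)$ that meets at most $3rk\ell^2$ members of $\mathcal{O}$.
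\end{lemma}

\begin{proof}
Put each obstacle into $S$ independently with probability $1/(r\ell)$, and let $Z_0$ be the set of points of $Z$ that lie in some member of $S$. The expected values of $|S|$ and $|Z_0|$ are at most $N/\ell$ and $|Z|/\ell$. By Markov's inequality, each of the two size bounds fails with probability at most $1/4$.

Which members of $\mathcal{O}$ a box meets depends only on how many thresholds are at most each of its left endpoints and how many are at least each of its right endpoints. So at most $(2N+1)^{2k}$ subfamilies of $\mathcal{O}$ arise as the family met by a box. A given subfamily with more than $3rk\ell^2$ members is disjoint from $S$ with probability at most $e^{-3k\ell}\leq N^{-4k}$. Since $(2N+1)^2\leq N^4/3$, with probability at least $2/3$ every box that is free for $S$ meets at most $3rk\ell^2$ members of $\mathcal{O}$.

As $1/4+1/4+1/3<1$, some $S$ has all three properties. Lemma \ref{Cover} then provides the boxes.
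\end{proof}

\subsection{Proof of counting theorem}

To pass from profiles to obstacles, fix a rule $\varphi$ and a profile $\Prof$. For a candidate $x$, let $z(x)$ be the vector whose $i$-th entry $z_i(x)$ is the rank of $x$ in $\succ_i$, with rank $1$ at the top. For a candidate $b$, define the obstacle
\begin{equation}\label{Ob}
O_b=\bigcup_{s\,:\,\varphi(s)=1}\;\prod_{i=1}^kH_i^s,\qquad
H_i^s=\begin{cases}(-\infty,z_i(b))&\text{if }s_i=1,\\(z_i(b),\infty)&\text{if }s_i=0,\end{cases}
\end{equation}
whose only $i$-threshold is $z_i(b)$. The family $\{O_b\mid b\in B\}$ is admissible, the points $z(a)$ for $a\in A$ are generic for it, and
\begin{equation}\label{Beat}
(a,b)\in\varphi(\Prof)\quad\text{if and only if}\quad z(a)\in O_b .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Count}]
Let $G=\varphi(\Prof)\cap(A\times B)$ be $\Delta$-sparse. We will produce a short description from which $G$ can be recovered, given $\varphi$.

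\medskip
\noindent\emph{Rounding $A$.} By (\ref{Beat}), each $z(a)$ lies in at most $\Delta$ of the obstacles $O_b$. Apply Lemma \ref{Round} with $r=\Delta$. We obtain a family $S$ of at most $4N/\ell$ of these obstacles and a set $A_0\subseteq A$ with $|A_0|\leq4N/\ell$. For each $a\in A\setminus A_0$, we also obtain a box of $\Boxes(S)$ that contains $z(a)$ and meets at most $r_1=3\Delta k\ell^2$ of the obstacles $O_b$. Let
\[Q_a=\prod_{i=1}^k\bigl(l_i(a),u_i(a)\bigr)\]
be the intersection of this box with $(0,2N+1)^k$. It still contains $z(a)$, and its endpoints are integers.

\medskip
\noindent\emph{Rounding $B$.} We now make the boxes $Q_a$ into obstacles for the candidates in $B$. Fix distinct numbers $\eta_a\in(0,1/2)$ for $a\in A$, once and for all. For $a\in A\setminus A_0$, let
\[O'_a=\bigcup_{s\,:\,\varphi(s)=1}\;\prod_{i=1}^k\widetilde H_i^s,\qquad
\widetilde H_i^s=\begin{cases}(l_i(a)+\eta_a,\infty)&\text{if }s_i=1,\\(-\infty,u_i(a)-\eta_a)&\text{if }s_i=0,\end{cases}\]
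with $i$-thresholds $l_i(a)+\eta_a$ and $u_i(a)-\eta_a$. The fractional parts of these thresholds are nonzero and differ for different $a$. So the obstacles $O'_a$ form an admissible family, for which the points $z(b)$ are generic.

The interval $(l_i(a),u_i(a))$ meets $(-\infty,z_i(b))$ exactly when $l_i(a)<z_i(b)$, and it meets $(z_i(b),\infty)$ exactly when $z_i(b)<u_i(a)$. Since all these numbers are integers,
\begin{equation}\label{Dual}
Q_a\text{ meets }O_b\quad\text{if and only if}\quad z(b)\in O'_a .
\end{equation}
Hence there are at most $r_1N$ pairs $(b,a)$ with $z(b)\in O'_a$, and Lemma \ref{Round} applies with $r=r_1$. We obtain a set $T\subseteq A\setminus A_0$ and a set $B_0\subseteq B$ with $|B_0|\leq4N/\ell$. For each $b\in B\setminus B_0$, we also obtain a box $Q'_b\in\Boxes(\{O'_a\mid a\in T\})$ that contains $z(b)$ and meets at most $r_2=9\Delta k^2\ell^4$ of the obstacles $O'_a$.

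Suppose $(a,b)\in G$ with $a\notin A_0$ and $b\notin B_0$. Then $z(a)\in Q_a\cap O_b$ by (\ref{Beat}), so $z(b)\in O'_a$ by (\ref{Dual}), so $Q'_b$ meets $O'_a$. Thus, the neighbors of $b$ outside $A_0$ are confined to a set of at most $r_2$ candidates that can be computed from the boxes.

\medskip
\noindent\emph{The description.} We record the following, in order.
\begin{enumerate}
\item The rank vectors $z(b)$ with $O_b\in S$. These determine $S$ and hence $\Boxes(S)$. There are at most $((2N)^k+1)^{4N/\ell}\leq2^{8kN}$ possibilities.
\item The sets $A_0$, $B_0$, and $T$. There are at most $2^{3N}$ possibilities.
\item The member of $\Boxes(S)$ chosen for each $a\in A\setminus A_0$. These determine the boxes $Q_a$, the obstacles $O'_a$, and $\Boxes(\{O'_a\mid a\in T\})$. There are at most $K^N$ possibilities.
\item The box $Q'_b$ for each $b\in B\setminus B_0$. There are at most $K^N$ possibilities.
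\item The neighbors in $G$ of each candidate in $A_0\cup B_0$. There are at most $(N+1)^{8\Delta N/\ell}\leq2^{12\Delta N}$ possibilities.
\item The neighbors in $A\setminus A_0$ of each $b\in B\setminus B_0$. There are at most $(r_2+1)^{\Delta N}$ possibilities.
\end{enumerate}
Items 5 and 6 list all the arcs of $G$. The logarithm of the number of descriptions is at most
\[kN\ell+2kN\log(300k\ell^2)+\Delta N\log(9\Delta k^2\ell^4+1)+(8k+3+12\Delta)N.\]
Since $\log(k\Delta\ell)\geq1$, this has the required form.
\end{proof}

Sparsity is essential to the saving in Theorem \ref{Count}, even with a single voter.

\begin{fact}
Majority rule for one voter has at least $(N!)^2=2^{N(2\ell-O(1))}$ traces.
\end{fact}

\begin{proof}
Let the voter alternate between $A$ and $B$, starting with $A$. In the trace, the members of $A$ have distinct degrees, as do the members of $B$, and these degrees determine the ranking.
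\end{proof}

\section{Lower bounds}\label{LowerSec}

\subsection{Relations of bounded degree}

We can now prove the lower bound in (\ref{New}).

\begin{theorem}\label{Lower}
There is a constant $C$ with the following property. Let $n\geq16$ and $\Delta\geq2$, and let
\[k^*=\Delta\left(1-C\,\frac{\log(\Delta\log n)}{\log n}\right).\]
Let $\mathcal{D}$ be the class of $\Delta$-sparse partial orders, or the class of $\Delta$-nearly linear tournaments, on $n$ candidates.
\begin{enumerate}
\item\label{Lower1} Given any rules $\varphi_1,\varphi_2,\dots$, where $\varphi_k$ is for $k$ voters, some $D\in\mathcal{D}$ is not an outcome of $\varphi_k$ for any $k\leq k^*$. In particular, some $D\in\mathcal{D}$ has majority dimension greater than $k^*$.
\item\label{Lower2} If $\Delta\leq\frac12\log n$, then some $D\in\mathcal{D}$ has Boolean dimension greater than $k^*$.
\end{enumerate}
\end{theorem}

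\begin{proof}
Let $N=\lfloor n/2\rfloor$ and $\ell=\log N$, so $\ell\geq\frac12\log n\geq2$. Fix disjoint sets $A$ and $B$ of $N$ candidates each. Every $\Delta$-sparse $G\subseteq A\times B$ equals $D\cap(A\times B)$ for some $D\in\mathcal{D}$. For partial orders, take $D=G$. For tournaments, take a linear order with all of $B$ above all of $A$, and reverse the pairs that occur in $G$. If $D$ is an outcome of $\varphi$, then restricting the profile to $A\cup B$ shows that $G$ is a trace of $\varphi$. It therefore suffices to find a $\Delta$-sparse $G$ that is not a trace of any of the rules in question.

Let $C_1=4c+8$, where $c\geq0$ is the constant in Theorem \ref{Count}, and let $C=2C_1$. We may assume that $k^*\geq1$, which implies $\Delta\leq\sqrt N$. We first count the sets $G$. Let $M=\lfloor N/\Delta\rfloor\geq N/(2\Delta)$, and choose $\Delta$ disjoint groups of $M$ candidates in each of $A$ and $B$. Placing a perfect matching between each of the $\Delta^2$ pairs of groups gives $(M!)^{\Delta^2}$ distinct $\Delta$-sparse sets. Using $M!\geq(M/e)^M$, $N-\Delta\leq\Delta M\leq N$, and $\Delta\ell\leq2N$, we find that the logarithm of their number is at least
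\begin{equation}\label{Many}
\Delta^2M\bigl(\ell-\log(2e\Delta)\bigr)\geq\Delta N(\ell-\log\Delta-5).
\end{equation}

Now let $k\leq k^*$. Then $k\leq\Delta$ and $k\ell\leq\Delta(\ell-C_1\log(\Delta\ell))$. By Theorem \ref{Count}, the logarithm of the number of $\Delta$-sparse traces of any one rule for $k$ voters is at most
\[N\bigl(k\ell+4c\Delta\log(\Delta\ell)\bigr)\leq\Delta N\bigl(\ell-8\log(\Delta\ell)\bigr).\]
As $\log(\Delta\ell)\geq2$, this is smaller than (\ref{Many}) by at least $2\Delta N$. So each such rule accounts for at most a $2^{-2\Delta N}$ fraction of the $\Delta$-sparse sets $G$.

In part \ref{Lower1}, there are at most $\Delta$ rules to consider. In part \ref{Lower2}, we have $2^k\leq2^\Delta\leq N$, so there are at most $\Delta2^N$ rules. In both cases, together they account for at most a $2^{-N}$ fraction of the sets $G$, and any other $G$ is as required.
\end{proof}

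For fixed $\Delta$ and large $n$ we have $k^*>\Delta-1$, so at least $\Delta$ voters are needed. The proof also shows that the hard cases are not special: they include almost all $\Delta$-sparse subsets of $A\times B$.

\begin{remark}
Some restriction on $\Delta$ of logarithmic order is needed in part \ref{Lower2}, since every partial order on $n$ points has Boolean dimension $O(\log n)$ (\citealt{NP}). This does not conflict with part \ref{Lower1}. A rule that is chosen to fit the relation can itself carry $2^k$ bits of information about it.
\end{remark}

\subsection{Containment orders}

When only one side has bounded degree, a single rounding gives an exact answer. Let $C_{n,d}$ be the partial order whose candidates are the numbers $1,\dots,n$ and the $d$-element subsets of $\{1,\dots,n\}$, with an arc from each set to each of its elements. For fixed $d\geq2$, the usual dimension of $C_{n,d}$ tends to infinity with $n$ (\citealt{Spencer}).

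\begin{theorem}\label{Levels}
For every $d\geq2$ and all sufficiently large $n$, the majority dimension and the Boolean dimension of $C_{n,d}$ both equal $2d$.
\end{theorem}

\begin{proof}
For $1\leq i\leq d$, the arcs from each set to its $i$-th smallest element form a star forest. These $d$ forests partition $C_{n,d}$, so Fact \ref{Pair} gives $2d$ voters who induce it.

Conversely, suppose $C_{n,d}=\varphi(\Prof)$ for a profile with $k\leq2d-1$ voters. Define the obstacles $O_1,\dots,O_n$ as in (\ref{Ob}). By (\ref{Beat}), the point $z(a)$ of a $d$-set $a$ lies in $O_b$ exactly when $b\in a$. Apply Lemma \ref{Round} with $N=n$ and $r=d$. For large $n$, at least half of the $\binom nd$ points lie in boxes of $\Boxes(S)$ that meet at most $\tau=3dk\log^2n$ obstacles each. A set $a$ is determined by the $d$ obstacles that contain $z(a)$, so each of these boxes contains at most $\tau^d$ of the points. Hence
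\[\frac12\binom nd\leq\bigl(300\,k\,(\log n)^2\sqrt n\bigr)^k\,\tau^d\leq n^{d-1/2}(\log n)^{O(d)},\]
which is false for large $n$. So the Boolean dimension is at least $2d$, and it is at most the majority dimension.
\end{proof}

\section{Conclusion}\label{Conclusion}

Pairs of voters who cancel each other in almost every contest are usually treated as a convenient device for building examples. We have seen that for sparse relations they are asymptotically optimal in the worst case. A profile gives each candidate $k$ ranks, but a sparse outcome can be described using only about $k/2$ ranks' worth of information per candidate. This remains true if majorities are replaced by any other rule that works pair by pair, which is why majority dimension and Boolean dimension have the same worst case here.

Two questions remain. First, for fixed $\Delta$ and large $n$ our bounds differ by $O(\log\Delta)$. Is $m(n,\Delta)\leq\Delta+O(1)$? Two voters can induce more than star forests, for example paths whose arcs alternate in direction, so the logarithmic term may be an artifact of Lemma \ref{Stars}. Second, our lower bound improves on the counting bound when $\Delta=n^\alpha$ for a small constant $\alpha>0$, but it then falls short of the upper bound by a constant factor. We have not determined the limit of $m(n,\Delta)/\Delta$ in this range. It would be interesting to know how dense a relation must be before some construction does better than opposed pairs of voters.

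\end{document}
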